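\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\edge}{\mathrm{edge}}

\begin{document}
\title{A short proof of the Fox--Li bounds on\\ edge-ordered Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an edge-ordered graph the edges carry a linear order, which copies must respect. Fox and Li proved that there is an edge-ordered graph on $2^{100n^2\log^2n}$ vertices such that, however its edges are two-colored, one color contains all edge-ordered graphs on $n$ vertices. For $q$ colors their bound is $2^{8^{q+1}n^{2q-2}\log^qn}$. We give a short, self-contained proof of both statements, with the smaller bounds $2^{50n^2\log n}$ for two colors and $q^{20qn^3}$ for $q\ge3$ colors. We first allow the host to have parallel edges, which reduces the problem to the pigeonhole principle, and then keep one random edge between each pair of vertices.
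\end{abstract}

\section{Introduction}

Ramsey's theorem says that, for any graph $H$, every two-coloring of the edges of a large enough complete graph has a monochromatic copy of $H$. The least number of vertices that suffices is the \emph{Ramsey number} $r(H)$.

We are concerned with \emph{edge-ordered graphs}, whose edges are linearly ordered. A \emph{copy} of one such graph in another is the image of an embedding that preserves the order of the edges. The \emph{edge-ordered Ramsey number} $r_{\edge}(H;q)$ is the least number of vertices in an edge-ordered graph all of whose $q$-edge-colorings have a monochromatic copy of $H$. Balko and Vizer~\cite{BV} showed that it is finite, which also follows from a theorem of Hubi\v cka and Ne\v set\v ril~\cite{HN}.

Fox and Li gave the first bounds of single exponential type, and did so for a stronger property. Call an edge-ordered graph \emph{$(n,q)$-Ramsey} if, in every $q$-coloring of its edges, some one color contains copies of all edge-ordered graphs on $n$ vertices.

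\begin{theorem}[\cite{FL}]\label{thm:FL}
For all $n\ge1$ and $q\ge2$, there is an $(n,2)$-Ramsey edge-ordered graph on at most $2^{100n^2\log^2n}$ vertices,\footnote{We write $\log$ for the logarithm to base $2$. The functions $\ln$ and $\exp$ have the natural base.} and an $(n,q)$-Ramsey edge-ordered graph on at most $2^{8^{q+1}n^{2q-2}\log^qn}$ vertices.
\end{theorem}

Their proof derives a sparseness property from the failure of a greedy embedding and amplifies it by repeated doubling. It then finds the monochromatic copies using regular pairs and three applications of a counting lemma. More colors require a further double induction. We give a proof that needs none of these steps, and that also saves a logarithm in the exponent.

\begin{theorem}\label{thm:two}
For all $n\ge1$, there is an $(n,2)$-Ramsey edge-ordered graph on at most $2^{50n^2\log n}$ vertices.
\end{theorem}

One more paragraph handles any number of colors.

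\begin{theorem}\label{thm:multi}
For all $n\ge1$ and $q\ge2$, there is an $(n,q)$-Ramsey edge-ordered graph on at most $q^{20qn^3}$ vertices.
\end{theorem}

These two results imply Theorem~\ref{thm:FL}. The case $n=1$ is trivial. For $n\ge2$, use Theorem~\ref{thm:two} if $q=2$, and use Theorem~\ref{thm:multi} with the inequalities $20q\log q\le8^{q+1}$ and $n^3\le n^{2q-2}$ if $q\ge3$. For a single graph they read as follows.

\begin{corollary}
Every $n$-vertex edge-ordered graph $H$ satisfies
\[
r_{\edge}(H;2)\le2^{50n^2\log n}\qquad\text{and}\qquad r_{\edge}(H;q)\le q^{20qn^3}\quad\text{for all }q\ge2.
\]
\end{corollary}

The closest earlier argument is that of Balko and Gli\v si\'c~\cite{BG}, who treat hypergraphs as well. For graphs and fixed $q$ they obtain $r_{\edge}(H;q)\le2^{O(n^4\log n)}$. This improves on Fox and Li for $q\ge3$, but does not reach their two-color bound. We follow the plan of~\cite{BG}: label the edges at random, place each color class in one of a few \emph{containers}, and take a union bound. That plan goes back to Nenadov and Steger~\cite{NS} and to Conlon, Dellamonica, La~Fleur, R\"odl and Schacht~\cite{CDLRS}, whose bound on induced Ramsey numbers was sharpened by Balogh and Samotij~\cite{BS}.

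We add two ingredients. The first is Lemma~\ref{lem:cont}, which has a three-paragraph proof and takes the place of the hypergraph container theorem~\cite{BMS,ST} on which \cite{BG} rests. It is modeled on a lemma of Campos and Samotij~\cite[Theorem~B]{CS}. They work with the probability that a random set is independent, and we work with the expected number of deletions that make it independent. The second is Lemma~\ref{lem:two}, which shows that $2^{O(n\log n)}$ labels suffice for two colors. It combines the interval splitting of Fox and Li with the neighborhood argument of Erd\H os and Szekeres~\cite{ES}.

\vspace{1em}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains notation and the container lemma, and Section~\ref{sec:outline} describes the argument informally. Theorems~\ref{thm:two} and~\ref{thm:multi} are proved in Sections~\ref{sec:two} and~\ref{sec:multi}. Section~\ref{sec:conclusion} has two closing remarks.

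\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$ and $S+v=S\cup\{v\}$. A \emph{$p$-random subset} of a set includes each element independently with probability $p$.

If $n\le2$, then $K_n$ itself is $(n,q)$-Ramsey. So we fix $n\ge3$ throughout and put $m=\binom n2$. Any edge-ordering of an $n$-vertex graph extends to one of $K_n$, so it is enough to find copies of the $m!$ edge-orderings of $K_n$. From now on, $H$ always denotes one of these.

\begin{definition}
Let $K_R^L$ be the multigraph on $[R]$ in which every pair of vertices is joined by $L$ parallel edges, labeled $1,\dots,L$. Suppose that $H$ has edges $e_1<\dots<e_m$. A \emph{copy} of $H$ in $K_R^L$ is a set of $m$ edges obtained by mapping $V(H)$ injectively into $[R]$ and choosing one edge on the image of each $e_j$, so that the labels strictly increase with $j$.

A set of edges is \emph{universal} if it contains a copy of every $H$. We say that $K_R^L$ is \emph{$(n,q)$-Ramsey} if every $q$-coloring of its edges has a universal color class. Parallel edges may receive different colors.
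\end{definition}

\subsection{Container lemma}

Let $\Omega$ be a finite set, some of whose nonempty subsets are \emph{forbidden}. A subset of $\Omega$ is \emph{independent} if it contains no forbidden set. The next lemma covers the independent sets by a few sets, each of which becomes nearly independent after random sampling.

\begin{lemma}\label{lem:cont}
Let $M=|\Omega|$, $\delta>0$ and $0<p\le1/2$, and let $Y$ be a $p$-random subset of $\Omega$. There is a family of at most $(M+1)^{pM/\delta}$ subsets of $\Omega$, called containers, such that
\begin{enumerate}
\item[(i)] every independent set lies in a container, and
\item[(ii)] for every container $C$, the least number of deletions that make $C\cap Y$ independent has expectation at most $2\delta pM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an independent set $S$ and any $Z\subseteq\Omega$, fix a smallest set $D_S(Z)\subseteq Z$ such that $S\cup(Z\setminus D_S(Z))$ is independent. Put $f(S)=\E|D_S(Y)|$, so that $0\le f(S)\le pM$. The containers are the sets
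\[
C(S)=\{v\in\Omega:\ S+v\text{ is independent and }f(S+v)\le f(S)+\delta\},
\]
where $S$ is independent and $|S|\le pM/\delta$. There are at most $(M+1)^{pM/\delta}$ such $S$.

For (i), let $X$ be independent and choose $S\subseteq X$ to maximize $f(S)-\delta|S|$. Comparing $S$ with the empty set gives $|S|\le pM/\delta$. Comparing it with $S+v$ for each $v\in X$ gives $X\subseteq C(S)$.

For (ii), deleting the elements of $D_S(Y)$ makes $C(S)\cap Y$ independent. So it suffices to show that each $v\in C(S)$ lies in $D_S(Y)$ with probability at most $2\delta p$. Clearly $|D_{S+v}(Z)|\ge|D_S(Z)|$ for every $Z$. If $v\notin Z$ and $v\in D_S(Z+v)$, then in fact
\[
|D_{S+v}(Z)|\ \ge\ |D_S(Z+v)|\ \ge\ |D_S(Z)|+1,
\]
because $D_{S+v}(Z)$ is a candidate for $D_S(Z+v)$, and $D_S(Z+v)\setminus\{v\}$ is a candidate for $D_S(Z)$. Therefore
\[
\Pr[v\in D_S(Y)]=\frac p{1-p}\Pr[v\notin Y\text{ and }v\in D_S(Y+v)]\le2p\bigl(f(S+v)-f(S)\bigr)\le2\delta p.\qedhere
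\]
\end{proof}

\section{Proof outline of Theorems~\ref{thm:two} and~\ref{thm:multi}}\label{sec:outline}

In $K_R^L$ every pair of vertices offers every label. So a pair that has no red edge in some interval of labels has a blue edge with each label in that interval. This exact alternative removes the need for densities and regularity, and shows that $K_R^L$ is $(n,2)$-Ramsey with $R,L\le n^{3n}$ (Lemma~\ref{lem:two}).

We then turn any $(n,q)$-Ramsey multigraph $K_R^L$ into an $(n,q)$-Ramsey graph on $N=(qLR)^{10n}$ vertices (Lemma~\ref{lem:transfer}). The graph $G$ consists of one random edge of $K_N^L$ on each pair. If a coloring of $G$ has no universal class, then $q$ containers cover $G$. But $q$ containers must miss many edges of $K_N^L$. Otherwise they would cover most copies of $K_R^L$, each of which yields a forbidden set inside a container, and there would be too many of these for Lemma~\ref{lem:cont}(ii). Since there are few containers, $G$ is unlikely to be covered by any $q$ of them.

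The sampling probability $p$ only has to be polynomially small in $qLR$, and many edge-disjoint $n$-cliques survive the sampling once $N\ge p^{-n}$. This accounts for the value of $N$.

\section{Two colors}\label{sec:two}

\subsection{A Ramsey multigraph}

\begin{lemma}\label{lem:two}
If $R=n^{3n}$ and $L=m^n$, then $K_R^L$ is $(n,2)$-Ramsey.
\end{lemma}

\begin{proof}
Color the edges red and blue, and suppose that some $H$, with edges $e_1<\dots<e_m$, has no red copy. For an interval $J\subseteq[L]$, call a pair of vertices \emph{$J$-blue} if all its edges with labels in $J$ are blue. We prove the following by induction on $k$.

\medskip\noindent
\textbf{Claim.} Let $1\le k\le n$, let $U$ be a set of at least $n^{3k}$ vertices, and let $I$ be an interval of $m^k$ labels. Then there is an interval $J\subseteq I$ of $m$ labels and a set of $k$ vertices in $U$ all of whose pairs are $J$-blue.
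\medskip

The case $k=n$ proves the lemma, since on these $n$ vertices the $m$ labels of $J$ give a blue copy of every edge-ordering of $K_n$.

The case $k=1$ is trivial. For $k\ge2$, split $I$ into consecutive intervals $I_1,\dots,I_m$ of length $m^{k-1}$. Let $F$ be the graph on $U$ formed by the pairs that are $I_j$-blue for some $j$. Then $F$ has no independent set of size $n$. Indeed, we could map $V(H)$ onto such a set and choose for each $e_j$ a red edge with label in $I_j$, obtaining a red copy of $H$.

Take a maximal independent set of $F$. It has fewer than $n$ vertices, and every other vertex of $U$ has a neighbor in it. By the pigeonhole principle, there are a vertex $v\in U$ and an index $j$ such that $U'=\{u\in U\setminus\{v\}:uv\text{ is }I_j\text{-blue}\}$ satisfies
\[
|U'|\ge\frac{|U|-n}{nm}\ge\frac{|U|}{n^3}\ge n^{3(k-1)}.
\]
Apply the induction hypothesis to $U'$ and $I_j$, and add $v$ to the resulting $k-1$ vertices.
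\end{proof}

\subsection{Applying the container lemma}

We now remove the parallel edges. This step works for any number of colors.

\begin{lemma}\label{lem:transfer}
If $q\ge2$ and $K_R^L$ is $(n,q)$-Ramsey, then there is an $(n,q)$-Ramsey edge-ordered graph on $(qLR)^{10n}$ vertices.
\end{lemma}

\begin{proof}
Put
\[
T=qLR,\qquad \delta=T^{-3},\qquad p=T^{-10},\qquad N=p^{-n}.
\]
The hypothesis forces $R\ge n\ge3$ and $L\ge m\ge n$, so $T\ge2nR\ge18$. Let $\Omega$ be the edge set of $K_N^L$, and let $M=|\Omega|\le LN^2/2$. For each $H$, apply Lemma~\ref{lem:cont} with the copies of $H$ as the forbidden sets, and let $\mathcal C_H$ be the resulting family of containers.

\medskip\noindent
\textbf{Claim.} For any $H_1,\dots,H_q$ and any containers $C_i\in\mathcal C_{H_i}$, at least $M/T^2$ edges of $\Omega$ lie outside $C_1\cup\dots\cup C_q$.
\medskip

Suppose not. Call a set of $R$ vertices \emph{covered} if all edges of $\Omega$ inside it lie in $C_1\cup\dots\cup C_q$. A uniformly random $R$-set contains $k$ given vertices with probability at most $(R/N)^k$. Hence it fails to be covered with probability at most $(M/T^2)(R/N)^2\le1/2$.

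In each covered set, color every edge by the index of a container holding it. Some color $i$ is universal, so we can fix in this set a copy of $H_i$ that lies in $C_i$. Let $Q$ be the copy fixed in a uniformly random covered set. Its vertex set contains $k$ given vertices with probability at most $2(R/N)^k$.

Let $Y$ be a $p$-random subset of $\Omega$, and put $x=pN^2/T^2$. Let $\tau$ be the least number of edges needed to meet all the fixed copies that lie in $Y$. Lemma~\ref{lem:cont}(ii), applied to each $C_i$, gives
\begin{equation}\label{eq:upper}
\E\tau\le2q\delta pM\le\frac{qL}{T^3}\,pN^2=\frac xR\le\frac x3.
\end{equation}

We bound $\tau$ from below by a standard deletion argument, due to Bollob\'as~\cite{Bol}. Take $t=xp^{-m}$ samples $Q_1,\dots,Q_t$ of $Q$, independent of each other and of $Y$. (The number $t$ is a positive power of $T$, so it is an integer.) Let $A$ count the indices $j$ with $Q_j\subseteq Y$, so that $\E A=x$. Let $B$ count the pairs $j<j'$ such that $Q_j$ and $Q_{j'}$ both lie in $Y$ and share an edge. Discarding one member of each such pair leaves at least $A-B$ edge-disjoint copies in $Y$, so $\tau\ge A-B$.

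Two copies with exactly $k$ common vertices share at most $\binom k2$ edges. Using $nR\le T/2$, we get
\[
\E B\le\frac{t^2}2\sum_{k=2}^n\binom nk\,2\Bigl(\frac RN\Bigr)^kp^{2m-\binom k2}
\le\frac{x^2}4\sum_{k=2}^n\Bigl(\frac TN\Bigr)^kp^{-\binom k2}
\le\frac{x^2}2\cdot\frac{T^2}{pN^2}=\frac x2.
\]
Here the second sum is at most twice its first term, since for $k<n$ the ratio of term $k+1$ to term $k$ is $Tp^{-k}/N\le Tp\le1/2$. Thus $\E\tau\ge x/2$, which contradicts~\eqref{eq:upper} and proves the claim.

\medskip
Now form $G\subseteq\Omega$ by choosing one of the $L$ edges on each pair of vertices, uniformly and independently. Fix $q$ containers, and let $a_{uv}$ be the number of edges on the pair $uv$ that lie in none of them. By the claim, the probability that their union contains $G$ is
\[
\prod_{uv}\Bigl(1-\frac{a_{uv}}L\Bigr)\le\exp\Bigl(-\frac M{LT^2}\Bigr)\le\exp\Bigl(-\frac M{T^3}\Bigr).
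\]
Put $s=pM/\delta=M/T^7$. Since $m\le s\le M<N^3$, the total number of containers, over all $H$, is at most $m^m(M+1)^s\le N^{6s}$. So the number of ways to choose $q$ of them is at most
\[
N^{6qs}=\exp\Bigl(60qn\ln T\cdot\frac M{T^7}\Bigr)<\exp\Bigl(\frac M{T^3}\Bigr),
\]
where we used $60qn\ln T\le60T^2<T^4$. By the union bound, we can fix $G$ that is not contained in the union of any $q$ containers.

By Lemma~\ref{lem:cont}(i), every set of edges that is not universal lies in a container. Hence every $q$-coloring of $G$ has a universal color class. Order the edges of $G$ by their labels, breaking ties arbitrarily. The labels within a copy are distinct, so each copy keeps its order, and $G$ is $(n,q)$-Ramsey.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $R=n^{3n}$ and $L=m^n$ as in Lemma~\ref{lem:two}. Since $m\le n^2/2$, we have $2LR\le n^{5n}$. Lemma~\ref{lem:transfer} gives an $(n,2)$-Ramsey edge-ordered graph on at most $n^{50n^2}=2^{50n^2\log n}$ vertices.
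\end{proof}

\section{More than two colors}\label{sec:multi}

Only the multigraph changes. As in~\cite{BG}, we obtain it by applying Ramsey's theorem to each label separately. We use the classical bound, given by the argument of Erd\H os and Szekeres~\cite{ES}, that every $q$-coloring of the edges of the complete graph on $q^{qn}$ vertices has a monochromatic $K_n$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $R=q^{qn}$ and $L=qR^n$, and consider a $q$-coloring of $K_R^L$. For each label, the edges with that label contain a monochromatic $K_n$. There are $q\binom Rn$ possibilities for its color and vertex set, so one of them occurs for at least $R^n/\binom Rn\ge n!\ge m$ labels. On this vertex set, every pair has an edge of this color with each of these labels, so the color is universal. Thus $K_R^L$ is $(n,q)$-Ramsey. Since $qLR=q^2R^{n+1}\le R^{2n}$, Lemma~\ref{lem:transfer} gives an $(n,q)$-Ramsey edge-ordered graph on at most $R^{20n^2}=q^{20qn^3}$ vertices.
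\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The limit of the method}

Fox and Li~\cite{FL} observed that an edge-ordered graph needs $2^{\Omega(n\log n)}$ vertices just to contain every edge-ordering of $K_n$. Lemma~\ref{lem:transfer} cannot match this. Giving parallel edges the same color shows that $R\ge r(K_n)=2^{\Omega(n)}$, so the lemma always produces $2^{\Omega(n^2)}$ vertices. It could, however, give more for $q\ge3$. If $K_R^L$ were $(n,q)$-Ramsey for some $R,L\le n^{O_q(n)}$, then the bound $2^{O_q(n^2\log n)}$ would follow. We do not know whether such $R$ and $L$ exist.

\subsection{Repeated labels}

Fox and Li also consider orderings with ties, in which edges with equal labels must be mapped to edges with equal labels. Theorem~\ref{thm:multi} holds in that setting with the same bound. The monochromatic multigraph found in Section~\ref{sec:multi} contains each of the at most $m^m$ such orderings of $K_n$. The proof of Lemma~\ref{lem:transfer} applies to them as written, except that ties are not broken at the end.

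\end{document}
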